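\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ev}{\widehat{\mathcal{E}}^{\vee}}
\newcommand{\ux}{\underline{x}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\re}{Re}

\title[Archimedean local arithmetic Siegel--Weil]{Archimedean local arithmetic Siegel--Weil: \\ A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

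\begin{document}

\begin{abstract}
We give a short proof of R.~C.~Chen's Archimedean local arithmetic Siegel--Weil formula. The formula identifies integrals of star products of Kudla Green functions on the complex ball with derivatives of local Whittaker functions for $U(m,m)$. The central case, due to Y.~Liu, is not assumed and comes out of the same argument.

We evaluate both sides and obtain the same integral in one variable. The geometric side reduces to a Gaussian integral, and the Whittaker function is a determinant of functions of one variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{ChenII}, and can be read independently of it. Beyond calculus and linear algebra, we use three classical formulas: those of Poincar\'e--Lelong, of Weyl (integration over Hermitian matrices), and of Harish-Chandra--Itzykson--Zuber. Each is stated where it is needed.

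\subsection{Archimedean local arithmetic Siegel--Weil}

Arithmetic Siegel--Weil formulas, initiated by Kudla \cite{Kudla}, relate arithmetic degrees of special cycles on Shimura varieties to derivatives of Fourier coefficients of Eisenstein series. For unitary Shimura varieties of signature $(n-1,1)$, complex uniformization reduces the Archimedean part of the degree to an integral over the complex ball $\D$ of dimension $n-1$; see \cite{ChenIII}.

Let $V$ be the complex Hermitian space of signature $(n-1,1)$. A tuple $\ux \in V^m$ with nonsingular Gram matrix $T$ determines a Green current $[\xi(\ux)]$ on $\D$ and a normalized local Whittaker function $W^*_T(s)^\circ_n$. Write $\Ev$ for the metrized dual tautological bundle on $\D$. The definitions are recalled in Sections \ref{sec:domain} and \ref{sec:Whittaker}, with the normalizations of \cite{ChenII}.

\begin{theorem*}[Liu for $m=n$, Chen for $m<n$]
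Suppose that $T$ is not positive definite, or that $m \geq n-1$. Then, with $s_0 = (n-m)/2$,
\begin{equation}\label{eq:intro}
\int_{\D} [\xi(\ux)] \wedge c_1(\Ev)^{n-m} = \frac{d}{ds}\bigg|_{s=-s_0} W^*_T(s)^\circ_n .
\end{equation}
\end{theorem*}

We prove this as Theorem \ref{thm:main}, together with a formula for the common value.

Liu \cite[Theorem 4.17]{Liu11} treats $m=n$ by first proving that the left side is invariant under $U(n)$, and then comparing the two sides for diagonal $T$. Chen \cite[Theorem 4.1]{ChenII} takes Liu's theorem as input and lets $n-m$ of the vectors tend to zero. This requires a limit formula for Whittaker functions, which he derives from Shimura's theory of confluent hypergeometric functions \cite{Shimura} and several combinatorial identities.

Other methods are known for related statements. Garcia and Sankaran \cite{GS} use superconnections and the Siegel--Weil formula to treat all codimensions on compact Shimura varieties. Liu \cite{Liu26} has recently adapted their strategy to general weights on Shimura curves. Bruinier and Yang \cite{BY} prove the orthogonal analogue of the case $m=n$ by induction, using the local Siegel--Weil formula and asymptotics of Whittaker functions.

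\subsection{Strategy}

We compute the two sides of \eqref{eq:intro} separately. Set $r=n-m$. List the eigenvalues of $4\pi T$, together with $r$ zeros, as
\begin{equation}\label{eq:ab}
a_1 \geq \cdots \geq a_{n-1} \geq 0 \geq -b, \qquad \text{and set} \qquad p(u) \coloneqq \prod_{j=1}^{n-1}(u-a_j).
\end{equation}
Both sides turn out to equal
\begin{equation}\label{eq:J}
J(T) \coloneqq \int_0^\infty \frac{p(u)-r\,p(0)}{p(-b)} \cdot \frac{e^{-u-b}}{u+b}\,du .
\end{equation}

On the geometric side, we replace $\ux$ by $\sqrt{t}\,\ux$ and differentiate in $t$. The terms of the star product telescope, leaving the integral of one smooth form. In suitable coordinates this form is a Gaussian times a polynomial of degree at most two. On the analytic side, we write $W_T^*(s)^\circ_n$ as an $m\times m$ determinant. If $T$ has a negative eigenvalue, one row vanishes at $s=-s_0$ and only one entry has to be differentiated. If $T$ is positive definite, the derivative is a trace with only one term to compute.

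In particular, we need no limit formula, no prior proof of $U(m)$-invariance, and no Siegel--Weil formula. We also do not use Shimura's analytic continuation or functional equation.

Several ingredients come from earlier work. Differentiating in $t$ is the transgression argument of \cite{GS}, and our form $\nu_m$ is their transgression form up to normalization; for a single vector, compare \cite{BF}. The coordinates $w$ below are the Darboux coordinates of McDuff \cite{McDuff}, and they are used for estimates in \cite[\S 2.3]{ChenII}. For positive integer parameters, Lemma \ref{lem:det} is essentially the known formula for the eigenvalue density of a difference of two Wishart matrices \cite{KS}, and its proof follows a standard method of random matrix theory \cite{KR,MZB}. For positive definite $T$, an expanded form of \eqref{eq:J} appears in \cite[\S 4.5]{ChenII}, which also gives a different one-variable integral when $m=n$. Our contribution is to apply the determinant formula to this problem and to carry out the evaluations of Section \ref{sec:main}.

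\section{Hermitian symmetric domain}\label{sec:domain}

\subsection{Setup}\label{ssec:setup}

Let $n \geq 1$, and take the pairing $(-,-)$ on $V$ to be linear in the second variable. Fix $\ux=(x_1,\ldots,x_m)\in V^m$ with nonsingular Gram matrix $T$, satisfying the hypothesis of the theorem. We assume $m\geq 1$, since both sides of \eqref{eq:intro} vanish for $m=0$. As $V$ has signature $(n-1,1)$, there are two cases, in the notation of \eqref{eq:ab}:
\begin{itemize}
\item $T$ has signature $(m-1,1)$, and $b>0$;
\item $T$ is positive definite, $r=1$, $b=0$, and every $a_j$ is positive.
\end{itemize}
In both cases there is $c>0$ with $a_j+b\geq c$ for all $j$. Thus $p(-b)\neq 0$. The integral \eqref{eq:J} converges absolutely, because $p(u)-rp(0)$ vanishes at $u=0$ when $b=0$.

The Hermitian form $Q(v)\coloneqq 4\pi\sum_k|(x_k,v)|^2$ on $V$ is unchanged if $\ux$ is replaced by $\ux\gamma$ with $\gamma\in U(m)$. For suitable $\gamma$, the vectors in $\ux\gamma$ are orthogonal and non-isotropic. After normalizing them and extending to a basis, we obtain a basis $e_1,\ldots,e_n$ of $V$ with Gram matrix $\diag(1_{n-1},-1)$ in which
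\begin{equation}\label{eq:Q}
Q(v)=a_1|v_1|^2+\cdots+a_{n-1}|v_{n-1}|^2+b|v_n|^2 .
\end{equation}
This is only a choice of basis for $V$. The tuple $\ux$ stays fixed, and $T$ need not be diagonal.

Let $\D$ be the space of negative lines in $V$, with its complex orientation. We identify it with the unit ball in $\C^{n-1}$, letting $z$ correspond to the line through $(z,1)$. Put
\[
N\coloneqq(1-|z|^2)^{-1},\qquad dd^c\coloneqq\frac{i}{2\pi}\partial\overline\partial .
\]
The tautological bundle carries the metric $-(v,v)$, so the Chern form of its dual is
\[
\Omega\coloneqq c_1(\Ev)=-dd^c\log N .
\]
The map $z\mapsto w\coloneqq\sqrt N\,z$ is an orientation-preserving diffeomorphism $\D\to\C^{n-1}$, and $N=1+|w|^2$. We have
\[
(\overline\partial-\partial)\log N=N\sum_j(z_j\,d\overline z_j-\overline z_j\,dz_j)=\sum_j(w_j\,d\overline w_j-\overline w_j\,dw_j).
\]
Applying $d$ gives
\begin{equation}\label{eq:Darboux}
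\Omega=-\frac{i}{2\pi}\sum_j dw_j\wedge d\overline w_j .
\end{equation}

\subsection{Local special cycles and Green currents}\label{ssec:currents}

For $1\leq k\leq m$, define the affine-linear function $l_k(z)\coloneqq\sqrt{4\pi}\,(x_k,(z,1))$ and set $\rho_k\coloneqq N|l_k|^2$. This is $4\pi R(x_k,z)$ in the notation of \cite{ChenII}. By \eqref{eq:Q},
\begin{equation}\label{eq:rho}
\rho\coloneqq\sum_k\rho_k=Q\bigl((w,\sqrt N)\bigr)=b+\sum_j(a_j+b)|w_j|^2 .
\end{equation}

Kudla's Green function for $x_k$ is $-\Ei(-\rho_k)$. We will need it for all the vectors $\sqrt t\,x_k$ with $t>0$, so we set
\[
\xi_k\coloneqq-\Ei(-t\rho_k)=\int_t^\infty e^{-\tau\rho_k}\,\frac{d\tau}{\tau}.
\]
Away from the zeros of $l_k$ we have $dd^c\log\rho_k=-\Omega$. There the chain rule shows that $dd^c\xi_k$ equals
\begin{equation}\label{eq:omega}
\omega_k\coloneqq e^{-t\rho_k}(\Omega+t\sigma_k),\qquad
\sigma_k\coloneqq\frac{i}{2\pi}\frac{\partial\rho_k\wedge\overline\partial\rho_k}{\rho_k}=\frac{i}{2\pi}N\,\theta_k\wedge\overline\theta_k,
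\end{equation}
where $\theta_k\coloneqq dl_k+l_k\,\partial\log N$. The last expression shows that $\sigma_k^2=0$, and that $\omega_k$ is smooth, hence closed, on all of $\D$.

For $0\leq k\leq m$, consider the local special cycle
\[
\D_k\coloneqq\{z\in\D: l_{k+1}(z)=\cdots=l_m(z)=0\},
\]
so that $\D_m=\D$. The $x_k$ are linearly independent. Hence, if $k\geq1$ and $\D_k$ is nonempty, it is a bounded open subset of an affine space of dimension $r+k-1$, on which $l_k$ is not identically zero.

The Poincar\'e--Lelong formula states that $dd^c\log|f|^2=\delta_{\operatorname{div}f}$ as currents, for a nonzero holomorphic function $f$ on a connected complex manifold. Since $\xi_k+\log|l_k|^2$ is smooth, it gives
\begin{equation}\label{eq:Green}
\int_{\D_k}\xi_k\,dd^c\eta=\int_{\D_k}\omega_k\wedge\eta-\int_{\D_{k-1}}\eta
\end{equation}
for smooth compactly supported forms $\eta$ on $\D_k$.

By definition, the current $[\xi(\sqrt t\,\ux)]$ is the star product
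\[
[\xi_1]*\bigl([\xi_2]*\cdots*[\xi_m]\bigr)=\sum_{k=1}^m\xi_k\,\omega_1\wedge\cdots\wedge\omega_{k-1}\wedge\delta_{\D_k}.
\]
The left side of \eqref{eq:intro} is therefore $h(1)$, where
\begin{equation}\label{eq:h}
h(t)\coloneqq\sum_{k=1}^m\int_{\D_k}\xi_k\,\omega_1\wedge\cdots\wedge\omega_{k-1}\wedge\Omega^r .
\end{equation}

\subsection{Convergence}\label{ssec:convergence}

Call a form on $\D$ \emph{moderate} if its coefficients, in the coordinates $z$, are polynomials in $t,z,\overline z,N$. The forms $\rho_k$, $\Omega$ and $\sigma_k$ are moderate. The class is preserved by $\wedge$, $\partial$, $\overline\partial$ and $d/dt$.

\begin{lemma}\label{lem:convergence}\hfill
\begin{enumerate}
\item Let $\eta$ be moderate. On $\D_k$, the coefficients of $e^{-t\rho}\eta$ and of $\xi_ke^{-t(\rho-\rho_k)}\eta$ are $O(N^{-d}|l_k|^{-1})$ for every $d\geq0$, locally uniformly in $t>0$. The function $|l_k|^{-1}$ is Lebesgue integrable on $\D_k$.
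\item The integrals in \eqref{eq:h} converge absolutely, and may be differentiated in $t$ under the integral sign.
\item We have $h(t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $u+t\rho_k\geq2\sqrt{ut\rho_k}$ and $\rho_k\geq|l_k|^2$ we get
\begin{equation}\label{eq:xibound}
0\leq\xi_k=e^{-t\rho_k}\int_0^\infty\frac{e^{-u}\,du}{u+t\rho_k}\leq\frac{e^{-t\rho_k}}{\sqrt t\,|l_k|}.
\end{equation}
By \eqref{eq:rho} we have $\rho\geq c(N-1)$, so $e^{-t\rho}$ absorbs every power of $N$. The reciprocal of a nonzero complex affine-linear function is locally integrable. This proves (1). Part (2) follows, because $\rho_1+\cdots+\rho_k=\rho$ on $\D_k$.

For (3), let $t\geq2$, so that $e^{-t\rho}\leq e^{-\rho}e^{-t\rho/2}$. By \eqref{eq:omega} and \eqref{eq:xibound}, the $k$-th integrand in \eqref{eq:h} is at most
\[
C\,t^{k-1}\,\frac{e^{-t\rho/2}}{\sqrt t\,|l_k|}
\]
in absolute value, with $C$ independent of $t$. If $b>0$, its integral decays exponentially, since $\rho\geq b$. If $b=0$, then $r=1$ and $Q(e_n)=0$. In this case all the $l_j$ are linear, and $\D_k$ is open in a linear subspace of dimension $k$. As $\rho\geq c|z|^2$, the substitution $z\mapsto z/\sqrt t$ bounds the integral by $O(t^{k-1}t^{-k})$.
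\end{proof}

\subsection{Variation under scaling}

Set $\nu_0\coloneqq0$, and for $1\leq k\leq m$ define the smooth form
\begin{equation}\label{eq:nu}
\nu_k\coloneqq\sum_{j=1}^ke^{-t\rho_j}\,\omega_1\wedge\cdots\wedge\widehat{\omega_j}\wedge\cdots\wedge\omega_k
=e^{-t\rho_k}\omega_1\wedge\cdots\wedge\omega_{k-1}+\omega_k\wedge\nu_{k-1},
\end{equation}
where the hat marks an omitted factor.

\begin{lemma}\label{lem:variation}
We have $-t\,h'(t)=\int_\D\nu_m\wedge\Omega^r$.
\end{lemma}

\begin{proof}
The operator $-t\frac{d}{dt}$ sends $\xi_k$ to $e^{-t\rho_k}$, and hence sends $\omega_k$ to $dd^ce^{-t\rho_k}$. Since the $\omega_j$ are closed $(1,1)$-forms, it sends $\omega_1\wedge\cdots\wedge\omega_{k-1}$ to $dd^c\nu_{k-1}$. It therefore sends the $k$-th term of \eqref{eq:h} to
\begin{equation}\label{eq:kth}
\int_{\D_k}e^{-t\rho_k}\omega_1\wedge\cdots\wedge\omega_{k-1}\wedge\Omega^r+\int_{\D_k}\xi_k\,dd^c(\nu_{k-1}\wedge\Omega^r).
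\end{equation}

Formula \eqref{eq:Green} remains valid for $\eta=\nu_{k-1}\wedge\Omega^r$. To see this, choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, apply \eqref{eq:Green} to $\chi(\delta N)\eta$, and let $\delta\to0^+$. The derivatives of $\chi(\delta N)$ of order at most two are $O(N^4)$, uniformly for $\delta\leq1$. So Lemma \ref{lem:convergence}(1) gives dominated convergence in all three integrals.

By \eqref{eq:Green} and \eqref{eq:nu}, the expression \eqref{eq:kth} equals
\[
\int_{\D_k}\nu_k\wedge\Omega^r-\int_{\D_{k-1}}\nu_{k-1}\wedge\Omega^r .
\]
The sum over $k$ telescopes.
\end{proof}

\section{Archimedean local Whittaker functions}\label{sec:Whittaker}

\subsection{Normalization}

Let $\Herm_m$ be the space of complex Hermitian $m\times m$ matrices. We give it the measure $dB=\prod_jdB_{jj}\prod_{j<k}d\re B_{jk}\,d\operatorname{Im}B_{jk}$. Put
\[
\alpha\coloneqq s-s_0+n,\qquad\beta\coloneqq s-s_0,\qquad\e\coloneqq\alpha-m=s+s_0 .
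\]
Thus $\beta=\e-r$, and the point $s=-s_0$ is $\e=0$.

The function $W_T^*(s)^\circ_n$ is a normalized Whittaker integral of the scalar weight $n$ vector in the degenerate principal series of $U(m,m)$. Written out, its definition \cite[\S\S 3.2--3.3]{ChenII} is
\begin{align}
W_T^*(s)^\circ_n&=e^{2\pi\tr T}\Lambda_T(s)^\circ_n\int_{\Herm_m}\frac{e^{-2\pi i\tr(TB)}}{\det(B+i)^{\alpha}\det(B-i)^{\beta}}\;2^{m(m-1)/2}\,dB,\label{eq:Wdef}\\
\Lambda_T(s)^\circ_n&=\frac{(2\pi)^{m(m-1)/2}}{(-2\pi i)^{nm}}\,\pi^{-m\beta}\,|\det T|^{-\e}\prod_{j=0}^{m-1}\Gamma(\alpha-j)\notag
\end{align}
for $\re s$ large, and it is extended by analytic continuation. Here $2^{m(m-1)/2}dB$ is the self-dual measure. The branches are $\det(B\pm i)^{\kappa}=e^{\pm\pi im\kappa/2}\det(1\mp iB)^{\kappa}$, with principal powers of the eigenvalues of $1\mp iB$.

Set $A\coloneqq4\pi T$, substitute $B=2X$, and write $Z\coloneqq\frac12-iX$. Then $B+i=2iZ$ and $B-i=-2i(1-Z)$, so the substitution produces the factor $i^{-nm}2^{m^2-m(\alpha+\beta)}$. Also $|\det T|^{-\e}=(4\pi)^{m\e}|\det A|^{-\e}$. Collecting constants, we obtain
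\begin{equation}\label{eq:W}
W_T^*(s)^\circ_n=\frac{|\det A|^{-\e}\prod_{j=0}^{m-1}\Gamma(\e+j+1)}{(2\pi)^m\,\pi^{m(m-1)/2}}\int_{\Herm_m}\frac{e^{\tr(AZ)}\,dX}{\det(Z)^{\e+m}\det(1-Z)^{\beta}} .
\end{equation}

\subsection{Functions of one variable}\label{ssec:G}

For a polynomial $q$ and a real number $\lambda\neq0$, define
\begin{equation}\label{eq:G}
(G_{\e,\beta}\,q)(\lambda)\coloneqq\frac{|\lambda|^{-\e}}{\Gamma(\beta)}\int_{\max(0,\lambda)}^\infty e^{\lambda-u}(u-\lambda)^{\beta-1}u^\e q(u)\,du ,
\end{equation}
initially for $\re\e>-1$ and $\re\beta>0$. Here we regard $\e$ and $\beta$ as independent variables.

If $\lambda<0$, the integral converges for all $\beta$. If $\lambda>0$, we use the operator
\[
L\coloneqq1-\frac{d}{du},\qquad\text{which satisfies}\qquad e^{-u}Lf=-(e^{-u}f)' .
\]
Substituting $u=\lambda+y$ and integrating by parts $d$ times gives
\begin{equation}\label{eq:Gparts}
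(G_{\e,\beta}\,q)(\lambda)=\frac{\lambda^{-\e}}{\Gamma(\beta+d)}\int_0^\infty e^{-y}y^{\beta+d-1}\,\bigl(L^d(u^\e q)\bigr)(\lambda+y)\,dy\qquad(\lambda>0),
\end{equation}
which converges for $\re\beta>-d$. Formulas \eqref{eq:G} (with $|\lambda|=-\lambda$) and \eqref{eq:Gparts} extend $(G_{\e,\beta}\,q)(\lambda)$ to a holomorphic function of $(\e,\beta,\lambda)$ on the region
\begin{equation}\label{eq:region}
\re\e>-1,\qquad\beta\in\C,\qquad\re\lambda\neq0 .
\end{equation}
Taking $\beta=-r$ and $d=r+1$ in \eqref{eq:Gparts}, we find
\begin{equation}\label{eq:Gspecial}
(G_{\e,-r}\,q)(\lambda)=\lambda^{-\e}\bigl(L^r(u^\e q)\bigr)(\lambda)\qquad(\lambda>0).
\end{equation}

\subsection{A determinant formula}\label{ssec:det}

For $y\in\C^m$, put $\Delta(y)\coloneqq\prod_{j<k}(y_k-y_j)$. We also write $y$ for the corresponding diagonal matrix. Let $d\gamma$ be the Haar probability measure on $U(m)$. The Weyl integration formula and the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} (see \cite{KR} for an account of both) state that
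\begin{align*}
\int_{\Herm_m}f(X)\,dX&=\frac{\pi^{m(m-1)/2}}{1!\,2!\cdots m!}\int_{\R^m}\int_{U(m)}f(\gamma y\gamma^{-1})\,\Delta(y)^2\,d\gamma\,dy,\\
\int_{U(m)}e^{\tr(\lambda\gamma\mu\gamma^{-1})}\,d\gamma&=1!\,2!\cdots(m-1)!\;\frac{\det(e^{\lambda_j\mu_k})_{j,k}}{\Delta(\lambda)\Delta(\mu)},
\end{align*}
for integrable $f$, and for $\lambda,\mu\in\C^m$ with $\Delta(\lambda)\Delta(\mu)\neq0$.

Now let $\lambda_1\geq\cdots\geq\lambda_m$ be the eigenvalues of $A$, and suppose they are distinct. Take $\mu=-iy$ and expand the determinant. Its $m!$ terms contribute equally, so for every integrable conjugation-invariant function $f$ we get
\begin{equation}\label{eq:HC}
\int_{\Herm_m}f(X)e^{-i\tr(AX)}\,dX=\frac{\pi^{m(m-1)/2}}{\Delta(\lambda)}\int_{\R^m}f(y)\,\Delta(iy)\,e^{-i\sum_k\lambda_ky_k}\,dy .
\end{equation}

Let $\Pol$ be the space of polynomials in $u$ of degree less than $m$. For a basis $q_1,\ldots,q_m$ of $\Pol$, set
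\begin{equation}\label{eq:F}
F(\e,\beta)\coloneqq\frac{\det\bigl((G_{\e,\beta}\,q_j)(\lambda_k)\bigr)_{k,j}}{\det\bigl(q_j(\lambda_k)\bigr)_{k,j}} .
\end{equation}
This does not depend on the basis. For the basis $1,u,\ldots,u^{m-1}$, the denominator is $\Delta(\lambda)$. The numerator vanishes whenever two of the $\lambda_k$ agree. Hence $F$ extends to a holomorphic function of $(\e,\beta,\lambda_1,\ldots,\lambda_m)$, with each variable as in \eqref{eq:region} and with repeated $\lambda_k$ allowed.

\begin{lemma}\label{lem:det}
The function $W_T^*(s)^\circ_n$ continues holomorphically to $\re\e>-1$, where it equals $F(\e,\e-r)$.
\end{lemma}

\begin{proof}
It suffices to prove the equality for large real $s$. Both sides are then continuous in $T$, so we may assume that the $\lambda_k$ are distinct. Apply \eqref{eq:HC} to \eqref{eq:W}. With $\zeta_k=\frac12-iy_k$, we have $\Delta(iy)=\det(\zeta_k^{m-1-j})$, where $1\leq k\leq m$ and $0\leq j\leq m-1$. The rest of the integrand is a product over $k$, so we may integrate row by row. This gives
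\[
W_T^*(s)^\circ_n=\frac{\det\bigl(|\lambda_k|^{-\e}g_j(\lambda_k)\bigr)_{k,j}}{\Delta(\lambda)},\qquad
g_j(v)\coloneqq\frac1{2\pi}\int_\R e^{v\zeta}\,\frac{\Gamma(\e+j+1)}{\zeta^{\e+j+1}(1-\zeta)^\beta}\,dy,
\]
where $\zeta=\frac12-iy$. On the other hand, Euler's integral for $\Gamma$ gives
\[
\int_\R e^{-v\zeta}\,|v|^\e(G_{\e,\beta}\,u^j)(v)\,dv
=\int_0^\infty e^{-u\zeta}u^{\e+j}\,du\int_0^\infty\frac{e^{-(1-\zeta)\tau}\tau^{\beta-1}}{\Gamma(\beta)}\,d\tau
=\frac{\Gamma(\e+j+1)}{\zeta^{\e+j+1}(1-\zeta)^\beta},
\]
where we substituted $v=u-\tau$. By Fourier inversion, $g_j(v)=|v|^\e(G_{\e,\beta}\,u^j)(v)$ for $v\neq0$.
\end{proof}

\section{Archimedean local main theorem}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $V$ be the complex Hermitian space of signature $(n-1,1)$, and let $\ux\in V^m$ have nonsingular Gram matrix $T$. Suppose that $T$ is not positive definite, or that $m\geq n-1$. Then
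\[
\int_\D[\xi(\ux)]\wedge c_1(\Ev)^{n-m}=J(T)=\frac d{ds}\bigg|_{s=-s_0}W_T^*(s)^\circ_n,
\]
where $s_0=(n-m)/2$ and $J(T)$ is given by \eqref{eq:J}. The integral on the left converges absolutely.
\end{theorem}

In view of \eqref{eq:h} and Lemmas \ref{lem:convergence} and \ref{lem:det}, the theorem follows from the next two propositions.

\begin{proposition}\label{prop:geometric}
We have $h(1)=J(T)$.
\end{proposition}

\begin{proposition}\label{prop:analytic}
We have $\frac d{d\e}\big|_{\e=0}F(\e,\e-r)=J(T)$.
\end{proposition}

\begin{remark}\label{rem:distinct}
For $T$ of fixed signature, both sides of Proposition \ref{prop:analytic} are continuous in the eigenvalues $\lambda_k$. For the left side this follows from the holomorphy of $F$ noted after \eqref{eq:F}. So in proving that proposition we may assume that the $\lambda_k$ are distinct.
\end{remark}

\begin{remark}
Take $n=2$ and $m=1$. Then \eqref{eq:J} gives $J(T)=-(4\pi T)^{-1}$ for $T>0$, and $J(T)=(4\pi T)^{-1}e^{4\pi T}-\Ei(4\pi T)$ for $T<0$. These values agree with the computation in \cite[\S 4.2]{ChenII}.
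\end{remark}

\subsection{Geometric side}

Set $\sigma\coloneqq\sigma_1+\cdots+\sigma_m$. We first compute the characteristic polynomial of $\sigma$ relative to $-\Omega$.

\begin{lemma}\label{lem:charpoly}
At every point of $\D$ we have the following identity of polynomials in $u$:
\[
(u\Omega+\sigma)^{n-1}=p(u)\Bigl(1-\sum_{j=1}^{n-1}\frac{(a_j+b)|w_j|^2}{u-a_j}\Bigr)\,\Omega^{n-1}.
\]
\end{lemma}

\begin{proof}
We may take $u$ real and large. Given a point of $\D$, choose $g\in U(V)$ with $ge_n=(w,\sqrt N)$. The forms $\Omega$ and $\sigma$ do not depend on the choice of basis, so we may compute them in the ball coordinates $z'$ attached to $ge_1,\ldots,ge_n$. Our point is then $z'=0$, where
\[
\Omega=-\frac i{2\pi}\sum_jdz'_j\wedge d\overline{z'_j},\qquad
\sigma=\frac i{2\pi}\sum_k\theta'_k\wedge\overline{\theta'_k},\qquad
\theta'_k=\sqrt{4\pi}\sum_j(x_k,ge_j)\,dz'_j .
\]
Hence $(u\Omega+\sigma)^{n-1}/\Omega^{n-1}$ is the determinant of the Hermitian form $u(-,-)-Q$ on the vectors $ge_1,\ldots,ge_{n-1}$.

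By \eqref{eq:Q}, this determinant is the $(n,n)$ cofactor of ${}^t\overline gMg$, where
\[
M=\diag(u-a_1,\ldots,u-a_{n-1},-u-b).
\]
We have $|\det g|=1$, and the last row of $g^{-1}$ is $(-\overline w,\sqrt N)$. By Cramer's rule the cofactor is
\[
\det(M)\cdot\bigl(g^{-1}M^{-1}\,{}^t\overline g^{-1}\bigr)_{nn}
=-(u+b)\,p(u)\Bigl(\sum_j\frac{|w_j|^2}{u-a_j}-\frac N{u+b}\Bigr).
\]
Substituting $N=1+\sum_j|w_j|^2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometric}]
First take $t=1$. Since $\sigma_k^2=0$, the form $\sigma^d/d!$ is the sum of all products of $d$ distinct forms $\sigma_k$. When we insert \eqref{eq:omega} into \eqref{eq:nu}, each such product occurs in $m-d$ of the terms of $\nu_m$. Therefore
\begin{equation}\label{eq:nuLaplace}
\nu_m\wedge\Omega^r=e^{-\rho}\sum_{d=0}^{n-1}(m-d)\,\frac{\sigma^d}{d!}\wedge\Omega^{n-1-d}
=e^{-\rho}\int_0^\infty(u-r)\,e^{-u}\,\frac{(u\Omega+\sigma)^{n-1}}{(n-1)!}\,du .
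\end{equation}
The second equality follows from the binomial theorem, because
\[
\int_0^\infty(u-r)\,e^{-u}\,\frac{u^{n-1-d}}{(n-1-d)!}\,du=n-d-r=m-d .
\]

Put $\tau_j\coloneqq(a_j+b)|w_j|^2$, so that $\rho=b+\sum_j\tau_j$. By \eqref{eq:Darboux}, the form $\Omega^{n-1}/(n-1)!$ is $(-\pi)^{1-n}$ times Lebesgue measure in $w$. It thus pushes forward to $p(-b)^{-1}d\tau_1\cdots d\tau_{n-1}$ on $[0,\infty)^{n-1}$. Since $\int_0^\infty e^{-\tau}d\tau=\int_0^\infty\tau e^{-\tau}d\tau=1$, Lemma \ref{lem:charpoly} gives
\[
\int_\D e^{-\rho}\,\frac{(u\Omega+\sigma)^{n-1}}{(n-1)!}=\frac{e^{-b}}{p(-b)}\,p(u)\Bigl(1-\sum_j\frac1{u-a_j}\Bigr)=\frac{e^{-b}}{p(-b)}\bigl(p(u)-p'(u)\bigr).
\]
Combine this with \eqref{eq:nuLaplace} and Lemma \ref{lem:variation}. Using $e^{-u}(p-p')=-(e^{-u}p)'$ to integrate by parts, we get
\[
-h'(1)=\frac{e^{-b}}{p(-b)}\int_0^\infty(u-r)\,e^{-u}\bigl(p(u)-p'(u)\bigr)\,du=\int_0^\infty\frac{p(u)-rp(0)}{p(-b)}\,e^{-u-b}\,du .
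\]

Now apply this identity to the tuple $\sqrt t\,\ux$. The left side becomes $-th'(t)$, while $a_j$ and $b$ are multiplied by $t$. After the substitution $u\mapsto tu$, we find
\[
-h'(t)=\int_0^\infty\frac{p(u)-rp(0)}{p(-b)}\,e^{-t(u+b)}\,du .
\]
Integrate over $1\leq t<\infty$. The left side gives $h(1)$, by Lemma \ref{lem:convergence}(3). The right side gives $J(T)$ by Fubini's theorem, as \eqref{eq:J} converges absolutely.
\end{proof}

\subsection{Analytic side: non positive definite \texorpdfstring{$T$}{T}}

In this subsection and the next, we use that $L=1-\frac d{du}$ acts unipotently on $\Pol$. In particular, it is invertible on $\Pol$ with determinant $1$. We assume that the $\lambda_k$ are distinct, as Remark \ref{rem:distinct} allows.

\begin{proof}[Proof of Proposition \ref{prop:analytic} for $T$ of signature $(m-1,1)$]
Here $\lambda_m=-b$, the other $\lambda_k$ are positive, and $p(u)=u^r\prod_{k<m}(u-\lambda_k)$. Let $f_1,\ldots,f_m\in\Pol$ be the Lagrange basis, defined by $f_j(\lambda_k)=\delta_{jk}$. In \eqref{eq:F} take $q_j=L^{-r}f_j$. The denominator is then $1$.

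Consider the matrix in the numerator at $(\e,\beta)=(0,-r)$. By \eqref{eq:Gspecial}, its first $m-1$ rows are those of the identity matrix. Its last row is zero, since
\[
\Gamma(\e-r)^{-1}=(-1)^rr!\,\e+O(\e^2).
\]
The derivative of the determinant is therefore the derivative of its $(m,m)$ entry. By \eqref{eq:G},
\[
\frac d{d\e}\bigg|_{\e=0}F(\e,\e-r)=\int_0^\infty\frac{(-1)^rr!}{(u+b)^{r+1}}\,e^{-u-b}q_m(u)\,du .
\]
The fraction in the integrand is the $r$-th derivative of $\phi(u)\coloneqq(-u/b)^r/(u+b)$, because $\phi(u)-(u+b)^{-1}$ is a polynomial of degree less than $r$. As $\phi$ vanishes to order $r$ at $u=0$, we can integrate by parts $r$ times with no boundary terms. The result is
\[
\int_0^\infty\phi(u)\,e^{-u-b}(L^rq_m)(u)\,du=\int_0^\infty(-u/b)^rf_m(u)\,\frac{e^{-u-b}}{u+b}\,du .
\]
This equals $J(T)$, since $(-u/b)^rf_m(u)=p(u)/p(-b)$ and $rp(0)=0$.
\end{proof}

\subsection{Analytic side: positive definite \texorpdfstring{$T$}{T}}

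\begin{proof}[Proof of Proposition \ref{prop:analytic} for positive definite $T$]
Here $r=1$, $b=0$, and $p(u)=\prod_{k=1}^m(u-\lambda_k)$. By \eqref{eq:Gparts}, the function $(G_{0,\beta}\,u^j)(\lambda)$ on $\lambda>0$ is a monic polynomial of degree $j$. Hence $F(0,\beta)=1$ for all $\beta$. By the chain rule, the derivative we want is that of $F(\e,-1)$ at $\e=0$.

By \eqref{eq:Gspecial}, we have $(G_{\e,-1}\,q)(\lambda_k)=(Lq)(\lambda_k)-\e\,q(\lambda_k)/\lambda_k$. Define a linear map $S\colon\Pol\to\Pol$ by
\[
S(1)=f\coloneqq\frac{p(u)-p(0)}{u\,p(0)},\qquad S(u^j)=-u^{j-1}\quad(1\leq j<m).
\]
Since $p(\lambda_k)=0$, we have $(Sq)(\lambda_k)=-q(\lambda_k)/\lambda_k$ for all $q\in\Pol$. So \eqref{eq:F} says that $F(\e,-1)$ is the determinant of $L+\e S$ on $\Pol$. Its derivative at $\e=0$ is $\tr(L^{-1}S)$.

For $j\geq1$, the polynomial $L^{-1}S(u^j)$ has degree less than $j$. In the monomial basis, only the vector $1$ contributes to the trace, and so
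\[
\tr(L^{-1}S)=(L^{-1}f)(0)=-\int_0^\infty\bigl(e^{-u}L^{-1}f\bigr)'\,du=\int_0^\infty e^{-u}f(u)\,du=J(T).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
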